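\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\Pr{{\mathbb P}}
\renewcommand\phi{\varphi}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Bi{\operatorname{Bi}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\Gkl{G^{k,\ell}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cT{{\mathcal T}}

\begin{document}
\title{Clique percolation without sprinkling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call two $k$-cliques of $G(n,p)$ adjacent if they have at least $\ell$
vertices in common. Bollob\'as and Riordan found the threshold for a giant
component in the resulting graph, determined the size of this component, and
showed that it is unique. We give a short proof of their theorem, for all $k$
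and $\ell$, in which only subgraphs of bounded size are ever counted. The main
observation is that planting a fixed tree of cliques is very unlikely to double
a given quantile of the component sizes.
\end{abstract}

\section{Cliques sharing vertices}\label{sec_main}

Let $k$ and $\ell$ be fixed integers with $1\le \ell<k$. Throughout, a
\emph{clique} of a graph $G$ is a set of $k$ pairwise adjacent vertices. The
graph $\Gkl$ has the cliques of $G$ as its vertices, two of them being adjacent
when they have $\ell$ or more vertices in common. By a \emph{component} of $G$
we always mean a component of $\Gkl$, and its \emph{size} is the number of
cliques in it. We write $C_1$ and $C_2$ for the sizes of the two largest
components of $G(n,p)$.

The model is due, for $\ell=k-1$, to Der\'enyi, Palla and Vicsek~\cite{DPV},
who predicted its threshold; see also~\cite{PDV}. Bollob\'as and
Riordan~\cite{BR} confirmed the prediction and settled the general case. To
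state their result, put $M=\binom k\ell-1$ and
\[
 \mu=M\binom{n}{k-\ell}p^{\binom k2-\binom\ell2},
 \qquad
 \nu=\binom nk p^{\binom k2}.
\]
Thus $\nu$ is the expected number of cliques. A given $K_\ell$ extends to about
$\mu/M$ cliques on average, and each of these contains $M$ further $K_\ell$s.
This suggests the Galton--Watson process that starts from $\binom k\ell$
particles, and whose offspring distribution is $M$ times a Poisson variable of
mean $\mu/M$. Let $\sigma(\mu)$ be its survival probability. The function
$\sigma$ is continuous, and is positive precisely when $\mu>1$. We abbreviate
`with probability tending to $1$ as $n\to\infty$' to \emph{whp}.

\begin{theorem}[Bollob\'as and Riordan]\label{main}
Let $1\le\ell<k$ and $\eps>0$ be fixed, and suppose that $p=p(n)$ satisfies
$\mu=\Theta(1)$. Then whp
\[
 |C_1-\sigma(\mu)\nu|\le\eps\nu
 \qquad\text{and}\qquad
 C_2\le\eps\nu .
\]
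\end{theorem}

The difficulty is that there may be far more cliques than edges, so the usual
ways of passing from local to global structure lack the independence they need.
The proof in~\cite{BR} couples explorations of polylogarithmic size to
branching processes, from above and from below. It then merges the large
components in $(\log n)^3$ rounds of sprinkling, each round resting on a second
moment estimate for paths of cliques. We know of no other proof of the full
theorem. R\'ath and T\'oth~\cite{RT} studied triangles using a differential
equation. Dhara and Kang~\cite{DK} recently treated random simplicial complexes
by van der Hofstad's local limit criterion~\cite{vdH} and a long exploration;
in the present model, their supercritical result covers $k=3$, $\ell=2$ and
$1<\mu<8$. For the corresponding problem in random hypergraphs, just above the
threshold, see Cooley, Kang and Koch~\cite{CKK}.

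Our proof needs no sprinkling and no long exploration. Here is the idea.
Suppose that $C_1$ is too small, and choose $X$ so that the components larger
than $X$ hold less than a fraction $\sigma-2\eps$ of the cliques, with $X$ as
small as possible. With probability nearly $\sigma$, the neighbourhood of a
typical clique is a tree of cliques with many disjoint $K_\ell$s on its
boundary. Delete the tree, but keep these $K_\ell$s. They now look like
independent samples from the $K_\ell$s of the remaining graph, so they hit two
different components of size at least $X$. Hence a fraction nearly $\sigma$ of
the cliques lie in components of size at least $2X$. This is a contradiction,
unless restoring the tree doubles $X$ itself. That is unlikely: the tree changes
the distribution of the graph by only $n^{-\Omega(1)}$, while $\log X$ is
monotone and has range $O(\log n)$.

Several of the ingredients are familiar. The branching process, and the use of
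a first moment bound alone for the upper estimates, are from~\cite{BR}. The
comparison of planted and uniform distributions is the planting trick of
Achlioptas and Coja-Oghlan~\cite{ACO}; for planted subgraphs, see Javadi and
Montanari~\cite{JM}. Attaching a bounded structure to a large random one is in
the spirit of the cavity method, as in~\cite{ASS}. We have not seen the quantile
argument elsewhere. From the literature we use only Janson's inequality and
textbook facts about Galton--Watson processes. We do not reprove the separate
bound $C_1=O(\log n)$ obtained in~\cite{BR} for $\mu\le1-\eps$.

The next subsection introduces planted trees and states two lemmas on the
neighbourhood of a clique, whose proofs we postpone to Section~\ref{sec_local}.
The upper bounds follow in Subsection~\ref{ss_sub}, and the lower bound in
Subsection~\ref{ss_super}.

\subsection{Trees of cliques}\label{ss_trees}

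Passing to a subsequence, we may assume that $\mu/M\to\la\in(0,\infty)$. By
continuity, we may then replace $\sigma(\mu)$ by $\sigma=\sigma(M\la)$. With
$\delta=1/(k+\ell-1)$ we have $p=\Theta(n^{-2\delta})$, so for
$0\le i\le j\le k$,
\[
 \psi(i,j):=n^{j-i}p^{\binom j2-\binom i2}
 =\Theta\bigl(n^{\delta(j-i)(k+\ell-i-j)}\bigr).
\]
In particular, $\psi(\ell,k)=\Theta(1)$, and
\begin{align}
 \psi(i,j)&=\Omega(n^{\delta})
   &&\text{if $i\le\ell$, $i<j$ and $(i,j)\ne(\ell,k)$},\label{big}\\
 \psi(j,k)&=O(n^{-\delta})
   &&\text{if $\ell<j<k$}.\label{small}
\end{align}
Note also that $\nu\to\infty$.

A \emph{clique tree} $T$ of depth $r$ is a graph built as follows. Begin with
one clique, the \emph{root}, and call its $\ell$-subsets the \emph{faces} of
generation $0$. For $t=0,\dots,r-1$ and each face $Q$ of generation $t$, attach
to $Q$ some number $z_Q\ge0$ of cliques, each made up of $Q$ and $k-\ell$ new
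vertices. The other $M$ subsets of size $\ell$ of each such clique are faces of
generation $t+1$, the \emph{children} of $Q$. The faces of generation $r$ are
\emph{outer}, and the rest are \emph{inner}. We number the vertices as they are
created and treat each generation in lexicographic order, so $T$ is determined
by the numbers $z_Q$. Choosing these to be independent Poisson variables of mean
$\la$ gives our branching process up to generation $r$, and produces $T$ with
probability
\[
 \pi(T)=\prod_{Q\text{ inner}}e^{-\la}\frac{\la^{z_Q}}{z_Q!}.
\]

The earlier neighbours of a vertex all lie in the clique that created it, so
$T$ has no cliques besides those used to build it. Also, a face contains a
vertex created together with it, and a new clique meets the earlier vertices
only in the face to which it is attached. Hence different faces are different
sets, and the cliques containing an inner face $Q$ are the one that created $Q$
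and the $z_Q$ attached to $Q$.

Call a family of outer faces \emph{separated} if they are pairwise disjoint and
no edge of $T$ joins two of them.

\begin{lemma}\label{sep}
For any $m$ and $\eps>0$ there is a finite set $\cT$ of clique trees of a common
depth, each with $m$ separated outer faces, such that
$\sum_{T\in\cT}\pi(T)\ge\sigma-\eps$.
\end{lemma}
\begin{proof}
Consider the random tree of depth $r$. A face $Q$ of generation $r-\ell$ has an
outer descendant disjoint from $Q$ with probability at least
$(1-e^{-\la})^\ell$. Indeed, whenever a clique is attached to the current face,
we can pass to a child by exchanging a vertex of $Q$ for a new vertex. These
events are independent for different $Q$. The descendants obtained are
separated, since vertices created in different branches are distinct and
non-adjacent. Almost surely on survival, the generation sizes of the branching
process tend to infinity (see~\cite[Chapter~I]{AN}). So for large $r$ there are
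$m$ separated outer faces with probability at least $\sigma-\eps/2$, and we may
discard all but finitely many trees.
\end{proof}

From now on $G_0=G(n,p)$. An \emph{embedding} is an injective homomorphism. The
next lemma says that a planted piece of a clique tree cannot be told apart from
a naturally occurring one.

\begin{lemma}\label{plant}
Let $H$ be a fixed subgraph of a clique tree, and let $Z$ be the number of
embeddings of $H$ in $G_0$. Then $\E|Z/\E Z-1|=O(n^{-\delta/2})$.

Moreover, let $\phi:V(H)\to[n]$ be a uniformly random injection independent of
$G_0$, and let $\phi^*$ be a uniformly random embedding of $H$ in $G_0$
(arbitrary if $Z=0$). Then the total variation distance between
$(G_0\cup\phi(H),\phi)$ and $(G_0,\phi^*)$ is $O(n^{-\delta/2})$.
\end{lemma}
\begin{proof}
Classifying pairs of copies of $H$ by their intersection gives the usual bound
\[
 \frac{\Var Z}{(\E Z)^2}=O\Bigl(\sum_F n^{-v(F)}p^{-e(F)}\Bigr),
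\]
where $F$ runs over the subgraphs of $H$ with at least one vertex. Fix $F$, and
go through the cliques of the tree in order. If a clique contains $j$ vertices
of $F$, of which $i\le\ell$ were created earlier, then it adds $j-i$ vertices
and at most $\binom j2-\binom i2$ edges to $F$. So
$n^{v(F)}p^{e(F)}\ge\prod\psi(i,j)$, with one factor for each clique. By
\eqref{big}, every factor is $\Omega(1)$, and the first with $j>0$, which has
$i=0$, is $\Omega(n^\delta)$. This proves the first claim.

If $\theta$ is an embedding of $H$ in a graph $G$ on $[n]$, then our two random
pairs equal $(G,\theta)$ with probabilities $\Pr(G_0=G)/\E Z$ and
$\Pr(G_0=G)/Z(G)$ respectively. Summing the differences, we see that their
distance is at most $\E|Z/\E Z-1|$.
\end{proof}

Now fix a clique tree $T$ with separated outer faces $S_1,\dots,S_m$, allowing
$m=0$. Let $S\subset T$ be the union of the $m$ disjoint $K_\ell$s on these
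faces. Take a uniformly random injection $\phi:V(T)\to[n]$, independent of
$G_0$, and set
\[
 G^-=G_0\cup\phi(S),\qquad G^+=G_0\cup\phi(T).
\]
An embedding of $T$ in a graph is \emph{full} if every clique of the graph that
contains the image of an inner face is the image of a clique of $T$. Let $\cF_T$
be the event that $\phi$ is full in $G^+$.

Our two local lemmas say that conditioning on $\cF_T$ hardly affects $G^-$, and
that, given $\cF_T$, the planted root behaves like a typical clique with
neighbourhood $T$.

\begin{lemma}\label{indep}
If $T$ has $h$ inner faces, then $\Pr(\cF_T)\to e^{-\la h}$. If $\cE$ is any
event determined by $G_0$ and $\phi|_S$, then
$\Pr(\cE\mid\cF_T)=\Pr(\cE)+o(1)$.
\end{lemma}

\begin{lemma}\label{count}
Let $\cT$ be a fixed finite set of clique trees of a common depth. In each graph
on $[n]$, let some of the cliques be declared \emph{good}, by any rule. Then the
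expected number of good cliques in $G_0$ is at least
\[
 \nu\sum_{T\in\cT}\pi(T)\,
 \Pr\bigl(\text{the image of the root is good in $G^+$}\bigm|\cF_T\bigr)-o(\nu).
\]
\end{lemma}

\subsection{The subcritical case}\label{ss_sub}

The following bound holds for every $\la$. Together with Markov's inequality, it
proves Theorem~\ref{main} when $\sigma=0$.

\begin{lemma}\label{upper}
We have $\E(C_1+C_2)\le(\sigma+o(1))\nu$.
\end{lemma}
\begin{proof}
The branching process dies out with probability $1-\sigma$. So, given $\eps>0$,
there is a finite set $\cT$ of clique trees of a common depth, with no outer
faces, such that $\sum_{T\in\cT}\pi(T)\ge1-\sigma-\eps$. Let $s$ be the largest
number of cliques in any of them, and call a clique good if its component has
size at most $s$. For $T\in\cT$, the cliques in the image of a full embedding
form an entire component. By Lemma~\ref{count}, the expected number of cliques
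that are not good is therefore at most $(\sigma+\eps+o(1))\nu$. Finally,
$C_1+C_2$ exceeds the number of such cliques by at most $2s$.
\end{proof}

\subsection{The supercritical case}\label{ss_super}

Suppose that $\sigma>0$. Fix $0<\eps<\sigma/3$, and put $q=(\sigma-2\eps)\nu$,
so that $q>\eps\nu$. Call a graph on $[n]$ \emph{fragmented} if all its
components have size less than $q-\eps\nu$, and let $\beta=\beta(n)$ be the
probability that $G_0$ is fragmented. Our task is to show that $\beta\to0$.

For a graph $G$ on $[n]$, let $X(G)$ be the least integer $x\ge1$ such that
fewer than $q$ cliques lie in components of size greater than $x$. Then
$1\le X(G)\le n^k$, and adding edges cannot decrease $X$. Call a component of
$G$ \emph{large} if its size is at least $X(G)$. If $G$ has at least $q$ cliques
then, by minimality, at least $q$ of them lie in large components.

\begin{lemma}\label{stable}
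For fixed $T$ and $S$, the following holds whp: $X(G^+)<2X(G^-)$, and if $G^-$
is fragmented then so is $G^+$.
\end{lemma}
\begin{proof}
The function
\[
 f(G)=\log_2X(G)+\mathbf 1\{G\text{ is not fragmented}\}
\]
is a sum of two increasing functions, and $0\le f\le k\log_2n+1$. By
Lemma~\ref{plant}, both $G^+$ and $G^-$ are within $O(n^{-\delta/2})$ of $G_0$
in total variation. Hence
\[
 \E\bigl(f(G^+)-f(G^-)\bigr)=O(n^{-\delta/2}\log n)=o(1).
\]
As $G^-\subset G^+$, the difference is non-negative, so whp it is less than $1$.
This gives both assertions.
\end{proof}

Say that a $K_\ell$ \emph{hits} a component if it is contained in one of its
cliques; it can hit at most one. Let $\cE$ be the event that $G^-$ is fragmented
and $\phi(S_1),\dots,\phi(S_m)$ between them hit at least two large components
of $G^-$.

\begin{lemma}\label{two}
For every $\eta>0$ there is an $m$ such that $\Pr(\cE)\ge\beta-\eta-o(1)$ for
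each fixed $T$ with $m$ separated outer faces $S_1,\dots,S_m$.
\end{lemma}
\begin{proof}
Let $N$ be the number of $K_\ell$s in $G_0$. By the first part of
Lemma~\ref{plant}, applied to $K_\ell$ and to $S$, whp all but $o(N^m)$ of the
$m$-tuples of $K_\ell$s in $G_0$ consist of disjoint sets. So, by the second
part applied to $S$, at a cost of $o(1)$ we may replace
$G^-,\phi(S_1),\dots,\phi(S_m)$ by $G_0$ together with $m$ independent uniform
samples from its $K_\ell$s.

Let $D$ be the number of ordered pairs of cliques of $G_0$, possibly equal, with
at least $\ell$ common vertices. Then $\E N=O(\nu/\psi(\ell,k))=O(\nu)$, and by
\eqref{small},
\[
 \E D=O\Bigl(\nu\sum_{j=\ell}^k\psi(j,k)\Bigr)=O(\nu).
\]
Also, whp $G_0$ has at least $q$ cliques, by Lemma~\ref{plant}. Thus there is a
constant $A\ge1$, independent of $m$, such that with probability at least
$\beta-\eta/2-o(1)$ the graph $G_0$ is fragmented, has at least $q$ cliques, and
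satisfies $N,D\le A\nu$. Condition on such a $G_0$.

Given any $\eps\nu$ or more cliques, choose an $\ell$-subset of each. If $t$
different sets are chosen, then $D\ge(\eps\nu)^2/t$ by the Cauchy--Schwarz
inequality. So these cliques contain at least $cN$ different $K_\ell$s, where
$c=(\eps/A)^2$.

The large components hold at least $q$ cliques. Since $G_0$ is fragmented, more
than $\eps\nu$ remain when any one component is left out. Hence, until two large
components have been hit, each sample hits a new one with conditional
probability at least $c$. The chance that fewer than two are hit is at most
$\Pr(\Bi(m,c)\le1)$, which is below $\eta/2$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{upper} we may assume that $\sigma>0$, and use the notation above.
Given $\eta>0$, take $m$ from Lemma~\ref{two} and then $\cT$ from
Lemma~\ref{sep}. Call a clique of $G$ good if $G$ is fragmented and the clique
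lies in a component of size greater than $X(G)$. By the definition of $X$, no
graph has as many as $q$ good cliques. So the expected number of good cliques in
$G_0$ is at most $\beta q=\beta(\sigma-2\eps)\nu$.

Let $T\in\cT$, and suppose that $\cE$ and the conclusion of Lemma~\ref{stable}
both hold. Then $G^+$ is fragmented. The planted tree joins its root to every
component of $G^-$ hit by some $\phi(S_j)$, and two of these are large. So the
component of the root in $G^+$ has size at least
\[
 2X(G^-)>X(G^+),
\]
and the root is good.

The event $\cE$ is determined by $G_0$ and $\phi|_S$, so Lemmas~\ref{indep}
and~\ref{two} give $\Pr(\cE\mid\cF_T)\ge\beta-\eta-o(1)$. As $\Pr(\cF_T)$ is
bounded away from zero, the conclusion of Lemma~\ref{stable} still holds whp
given $\cF_T$. Lemma~\ref{count} now yields
\[
 \beta(\sigma-2\eps)\ \ge\ \sum_{T\in\cT}\pi(T)(\beta-\eta)-o(1)
 \ \ge\ \beta(\sigma-\eps)-\eta-o(1).
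\]
Thus $\eps\beta\le\eta+o(1)$. Since $\eta$ was arbitrary, $\beta\to0$; that is,
$C_1\ge(\sigma-3\eps)\nu$ whp.

This holds for every small $\eps>0$, so $\E(\sigma\nu-C_1)_+=o(\nu)$. Using
Lemma~\ref{upper}, we obtain
\[
 \E\bigl(|C_1-\sigma\nu|+C_2\bigr)
 =\E(C_1+C_2)-\sigma\nu+2\E(\sigma\nu-C_1)_+=o(\nu),
\]
and Markov's inequality completes the proof.
\end{proof}

\section{The neighbourhood of a clique}\label{sec_local}

We still owe the proofs of Lemmas~\ref{indep} and~\ref{count}. For the first we
use Janson's inequality~\cite[Theorem~8.1.1]{AS}. Let $Y=\sum_\alpha I_\alpha$,
where $I_\alpha$ is the indicator of the event that a given set of edges is
present in $G_0$. Let $\Delta$ be the sum of $\E(I_\alpha I_{\alpha'})$ over the
ordered pairs $\alpha\ne\alpha'$ whose edge sets meet. Then
\[
 \prod_\alpha(1-\E I_\alpha)\le\Pr(Y=0)\le e^{-\E Y+\Delta/2}.
\]

\begin{proof}[Proof of Lemma~\ref{indep}]
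Let $W\subset[n]$ have bounded size, and fix $u$ different $\ell$-subsets of
$W$. An \emph{extension} is a pair $(Q,B)$ in which $Q$ is one of these sets,
$B$ consists of $k-\ell$ vertices outside $W$, and every pair of vertices in
$Q\cup B$ that meets $B$ is an edge of $G_0$. The expected number of extensions
tends to $\la u$. Suppose that two different candidates $(Q,B)$ and $(Q',B')$
require a common edge, and put $i=|Q\cap Q'|$ and $j=i+|B\cap B'|$. Then
$i\le\ell$, $i<j$ and $(i,j)\ne(\ell,k)$. Such pairs contribute
$O(\psi(\ell,k)^2/\psi(i,j))$ to $\Delta$, so $\Delta=o(1)$ by \eqref{big}.
Janson's inequality gives
\begin{equation}\label{poisson}
 \Pr(\text{there is no extension})=e^{-\la u}+o(1).
\end{equation}

Condition on $\phi$, and apply \eqref{poisson} to the images of the $h$ inner
faces, with $W=\phi(V(T))$. An extension prevents $\phi$ from being full. The
only other obstruction is a clique of $G^+$, not belonging to $\phi(T)$, with
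$j>\ell$ vertices in $W$. For $j<k$, the expected number of these is
$O(\psi(j,k))=o(1)$ by \eqref{small}. For $j=k$, such a clique needs an edge of
$G_0$ inside $W$, an event of probability $O(p)$. Hence
$\Pr(\cF_T)\to e^{-\la h}$.

Now let $\xi=\Pr(\cF_T\mid G_0,\phi|_S)$. Let $\phi'$ be a uniformly random
injection agreeing with $\phi$ on $V(S)$ and otherwise independent of
$(G_0,\phi)$. Then $\E\xi^2$ is the probability that $\phi$ is full in
$G_0\cup\phi(T)$ and $\phi'$ is full in $G_0\cup\phi'(T)$.

No inner face lies within $V(S)$: as the $S_j$ are separated, it would have to
equal one of them. Whp the images of $\phi$ and $\phi'$ meet only in
$\phi(V(S))$, and then the $2h$ images of inner faces are all different. If both
maps are full, none of these $2h$ sets has an extension, where $W$ is now the
union of the two images. By \eqref{poisson}, $\E\xi^2\le e^{-2\la h}+o(1)$.
Since $\E\xi\to e^{-\la h}$, it follows that $\Var\xi\to0$. Therefore
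\[
 \Pr(\cE\cap\cF_T)=\E(\xi\mathbf 1_{\cE})=e^{-\la h}\Pr(\cE)+o(1),
\]
and we divide by $\Pr(\cF_T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{count}]
Let $r$ be the common depth, and put
\[
 a(T)=k!\prod_{Q\text{ inner}}z_Q!\,\bigl((k-\ell)!\bigr)^{z_Q}.
\]
Give each full embedding of $T\in\cT$ in a graph $G$ the weight $1/a(T)$. We
claim that those sending the root to a given clique $K$ have total weight at
most $1$.

To see this, build a clique tree of depth $r$ and a map from it to $G$ at
random. First map the root onto $K$ by a random bijection. On reaching an inner
face $Q$, list in random order the cliques of $G$ containing its image, omitting
the image of the clique that created $Q$. Attach this many cliques to $Q$, and
map them onto the listed cliques in turn, using a random bijection on the
$k-\ell$ new vertices of each. All choices are uniform. The resulting map need
not be injective. However, each full embedding of $T$ sending the root to $K$ is
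the outcome with probability exactly $1/a(T)$, which proves the claim.

So the number of good cliques in $G_0$ is at least the total weight of the full
embeddings whose root is sent to a good clique. The expected contribution of $T$
to this total is
\[
 \frac{n(n-1)\cdots(n-v(T)+1)\,p^{e(T)}}{a(T)}\;\Pr(\cF_T)\;
 \Pr\bigl(\text{the root is good in $G^+$}\bigm|\cF_T\bigr).
\]
With $z=\sum_Qz_Q$, the numerator is asymptotic to
$k!\,\nu\,((k-\ell)!\,\la)^{z}$. By Lemma~\ref{indep}, the product of the first
two factors is therefore $(\pi(T)+o(1))\nu$. Summing over $T\in\cT$ proves the
lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACO} D.~Achlioptas and A.~Coja-Oghlan,
Algorithmic barriers from phase transitions,
in \emph{Proc. 49th IEEE Symposium on Foundations of Computer Science} (2008),
793--802.

\bibitem{ASS} M.~Aizenman, R.~Sims and S.~L.~Starr,
Extended variational principle for the Sherrington--Kirkpatrick spin-glass
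model, \emph{Phys. Rev. B} \textbf{68} (2003), 214403.

\bibitem{AS} N.~Alon and J.~H.~Spencer,
\emph{The Probabilistic Method}, 3rd ed., Wiley, 2008.

\bibitem{AN} K.~B.~Athreya and P.~E.~Ney,
\emph{Branching Processes}, Springer, 1972.

\bibitem{BR} B.~Bollob\'as and O.~Riordan,
Clique percolation,
\emph{Random Structures and Algorithms} \textbf{35} (2009), 294--322.

\bibitem{CKK} O.~Cooley, M.~Kang and C.~Koch,
The size of the giant component in random hypergraphs: a short proof,
arXiv:1803.02809.

\bibitem{DPV} I.~Der\'enyi, G.~Palla and T.~Vicsek,
Clique percolation in random networks,
\emph{Phys. Rev. Lett.} \textbf{94} (2005), 160202.

\bibitem{DK} S.~Dhara and T.~Kang,
Giants through higher-order paths in random simplicial complexes,
arXiv:2605.03151.

\bibitem{vdH} R.~van der Hofstad,
The giant in random graphs is almost local, arXiv:2103.11733.

\bibitem{JM} H.~Javadi and A.~Montanari,
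A statistical model for motifs detection, arXiv:1511.05254.

\bibitem{PDV} G.~Palla, I.~Der\'enyi and T.~Vicsek,
The critical point of $k$-clique percolation in the Erd\H os--R\'enyi graph,
\emph{J. Stat. Phys.} \textbf{128} (2007), 219--227.

\bibitem{RT} B.~R\'ath and B.~T\'oth,
Triangle percolation in mean field random graphs---with PDE, arXiv:0712.2646.

\end{thebibliography}
\end{document}
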